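# Linear clique removal by induction on neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Wigderson proved that the $K_r$ removal lemma has linear bounds above minimum degree $\frac{2r-5}{2r-3}n$ and super-polynomial bounds below it. We give a short, self-contained proof. The linear bound follows from one double count: edge-disjoint $r$-cliques leave many edge-disjoint $(r-1)$-cliques in the vertex neighbourhoods. Induction then reduces the theorem to the trivial case $r=2$.

## 1. Introduction

For a graph $G$, we write

- $k_r(G)$ for the number of $r$-cliques;
- $\nu_r(G)$ for the largest number of pairwise edge-disjoint $r$-cliques;
- $\tau_r(G)$ for the least number of edges whose deletion destroys all $r$-cliques.

Deleting the edges of a largest edge-disjoint family destroys all $r$-cliques, so

$$\nu_r(G)\le \tau_r(G)\le \binom r2\nu_r(G). \tag{1}$$

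Let $\delta(\varepsilon,K_r;\gamma)$ be the infimum of $k_r(G)/n^r$ over all $n$ and all $n$-vertex graphs $G$ with minimum degree at least $\gamma n$ and $\tau_r(G)>\varepsilon n^2$. This is the removal function of [2], except that we give it the value $\infty$ rather than $1$ when no such graph exists. Put

$$\delta(\varepsilon,K_r)=\delta(\varepsilon,K_r;0),\qquad \gamma_r=\frac{2r-5}{2r-3}.$$

**Theorem** (Fox and Wigderson [2, Theorems 1.2 and 1.3]). *Let $r\ge3$.*

**(a)** *There is $\mu_r>0$ such that, for all $\alpha,\varepsilon>0$,*
$$\delta(\varepsilon,K_r;\gamma_r+\alpha)\ge\mu_r\alpha\varepsilon .$$

**(b)** *For every $\alpha>0$ there is $C=C(r,\alpha)>0$ such that, for all $\varepsilon>0$,*
$$\delta(\varepsilon,K_r;\gamma_r-\alpha)\le\delta(C\varepsilon,K_3).$$
*In particular, $1/\delta(\varepsilon,K_r;\gamma)$ is super-polynomial in $1/\varepsilon$ for fixed $\gamma<\gamma_r$.*

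### Previous proofs

Fox and Wigderson deduce (a) from a *popular edge lemma*: every $r$-clique has an edge that lies in $\Omega_r(\alpha n^{r-2})$ $r$-cliques. To prove it, they construct shrinking subsets of the given clique, together with families of ever larger cliques in the common neighbourhoods of these subsets. Each stage uses an auxiliary bipartite graph, a numerical lemma, Markov's inequality and the pigeonhole principle. The last stage is carried out separately to track $\alpha$.

Huang, Rong and Shangguan [6, Lemmas 2.1–2.3] recently proved a more general popular edge lemma. Their argument takes three lemmas and a case distinction, assumes that $n$ is large, and does not claim linear dependence on $\alpha$.

Gishboliner, Jin and Sudakov [3] determined the linear removal threshold of every $3$-chromatic graph. They also bounded polynomial removal thresholds by homomorphism thresholds. Combined with [4], this gives another route for general $r$, but it yields only a polynomial bound. See [5] for a survey. The original argument is the simplest previous proof of (a) that I know.

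### What is new

The new step is to prove (a) by induction on an inequality between $k_r$ and $\nu_r$ (Proposition 1). Edge-disjointness is inherited by subcliques, so this inequality can simply be summed over all vertex neighbourhoods. No popular edge has to be found and no pigeonhole step is needed. All steps of the induction are the same, including the one that produces the factor $\alpha$. The proof works for every $n$ and gives
$$\mu_r=r^{-5}(2r-3)^{4-r}.$$

The individual ingredients are familiar. The degree count is a form of the one used at each stage in [2]. Passing to a neighbourhood to lower $r$ is a standard device at this threshold (see [6, 7]). So is the formulation of removal in terms of edge-disjoint copies (see [3]).

For (b), the construction is that of Fox and Wigderson, and only the verification is new. A single count, valid for all $r$, replaces their three preparatory lemmas and the separate extension from $r=3$. No outside result is assumed in either part.

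## 2. Above the threshold

We count each vertex as one of its own non-neighbours. Let $G_w$ be the subgraph of $G$ induced by the neighbours of $w$.

**Proposition 1.** *Let $r\ge2$ and let $b,s\ge0$ be real. Suppose that $G$ has at least $(2r-3)b+s$ vertices, each with at most $2b$ non-neighbours. Then*

$$k_r(G)\ \ge\ \frac{2}{r!}\,\nu_r(G)\prod_{i=0}^{r-3}(s+ib).$$

*Proof.* For $r=2$ the product is empty and both sides count the edges. Let $r\ge3$, and fix a family of $\nu_r(G)$ edge-disjoint $r$-cliques.

Let $K$ be one of them. There are at most $2rb$ pairs $(v,w)$ with $v\in K$ and $w$ a non-neighbour of $v$. Hence at most $rb$ vertices $w$ have two or more non-neighbours in $K$. This leaves at least $s+(r-3)b$ vertices $w$, and for each of them $G_w$ contains an $(r-1)$-subclique of $K$. For a fixed $w$, the subcliques arising from different $K$ are edge-disjoint. Therefore

$$\sum_w\nu_{r-1}(G_w)\ \ge\ \bigl(s+(r-3)b\bigr)\,\nu_r(G). \tag{2}$$

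Each $G_w$ has at least $(2r-5)b+s$ vertices, each with at most $2b$ non-neighbours. So the induction hypothesis applies to $G_w$ with the same $b$ and $s$, and

$$r\,k_r(G)=\sum_w k_{r-1}(G_w)\ \ge\ \frac{2}{(r-1)!}\left(\prod_{i=0}^{r-4}(s+ib)\right)\sum_w\nu_{r-1}(G_w).$$

Now apply (2). ∎

**Proof of Theorem (a).** Let $G$ have $n$ vertices and minimum degree at least $(\gamma_r+\alpha)n$. Put

$$q=2r-3,\qquad b=\Bigl(\frac1q-\frac\alpha2\Bigr)n,\qquad s=\frac{q\alpha n}{2}.$$

Then $n=qb+s$, and every vertex has at most $2b$ non-neighbours. In particular $b>0$. For $1\le i\le r-3$ we have $s+ib\ge \frac iq(s+qb)=in/q$. Proposition 1 and (1) give

$$k_r(G)\ \ge\ \frac{2}{r!}\cdot\frac{\tau_r(G)}{\binom r2}\cdot\frac{q\alpha n}{2}\cdot(r-3)!\Bigl(\frac nq\Bigr)^{r-3}\ \ge\ \mu_r\,\alpha\, n^{r-2}\,\tau_r(G),$$

where $\mu_r=r^{-5}q^{4-r}$. Thus $\tau_r(G)>\varepsilon n^2$ implies $k_r(G)>\mu_r\alpha\varepsilon n^r$. ∎

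## 3. Below the threshold

**Proposition 2.** *Let $r\ge3$, let $F$ be a graph on $m$ vertices, and let $b\ge m$ be an integer. There is a graph $G$ on $(2r-3)b+3m$ vertices, with minimum degree at least $(2r-5)b$, such that*

$$k_r(G)=6(2b)^{r-3}k_3(F)\qquad\text{and}\qquad \tau_r(G)\ge2\tau_3(F).$$

*Proof.* Take disjoint sets $B_1,B_2,B_3$ of size $b$ and $B_4,\dots,B_r$ of size $2b$. On their union $B$, place the complete $(r-1)$-partite graph with classes $B_1\cup B_2,\ B_3,\ \dots,\ B_r$.

Add three disjoint copies $A_1,A_2,A_3$ of $V(F)$, with union $A$. Join $x\in A_i$ to $y\in A_j$ when $i\ne j$ and $xy\in E(F)$. For $i=1,2,3$, join $A_i$ completely to $B_i$ and to $B_4,\dots,B_r$. This defines $G$. Every vertex is adjacent to all but at most $2b$ of the $(2r-3)b$ vertices of $B$, which gives the degree bound.

*Counting cliques.* Let $U=A\cup B_1\cup B_2\cup B_3$. Every triangle in $U$ lies in $A$. Indeed, $B_1\cup B_2\cup B_3$ induces a bipartite graph, and the ends of an edge between $A_i$ and $B_i$ have no common neighbour in $U$.

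An $r$-clique has at most one vertex in each of $B_4,\dots,B_r$, so it has at least three in $U$. Hence the $r$-cliques are exactly the tuples

$$(x_1,\dots,x_r)\in A_1\times A_2\times A_3\times B_4\times\dots\times B_r$$

for which $x_1x_2x_3$ is a triangle of $F$. There are $6(2b)^{r-3}k_3(F)$ of them.

*Counting deletions.* Fix $\nu_3(F)$ edge-disjoint triangles of $F$, and an $m$-element set $A_i\subseteq B_i$ for each $i\ge4$. Consider the $6\nu_3(F)m^{r-3}$ cliques in $A_1\times\dots\times A_r$ whose first three coordinates form one of the fixed triangles, in any order.

An edge lies in at most $m^{r-3}$ of these cliques. To see this, note that the edge fixes two coordinates and so leaves some $x_h$ with $h\le3$ unfixed. Once the other $r-3$ unfixed coordinates are chosen, edge-disjointness determines $x_h$. Consequently $\tau_r(G)\ge6\nu_3(F)\ge2\tau_3(F)$, by (1). ∎

**Proof of Theorem (b).** Since $\delta(\varepsilon,K_r;\gamma)$ is non-decreasing in $\gamma$, we may assume $\alpha\le\gamma_r$. Put

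$$q=2r-3,\qquad \ell=\lfloor1/\alpha\rfloor\ge1,\qquad L=q\ell+3,\qquad C=L^2/2.$$

Note that $L\ge3(\ell+1)>3/\alpha$.

Let $F$ be any graph, on $m$ vertices say, with $\tau_3(F)>C\varepsilon m^2$. If there is none, there is nothing to prove. Apply Proposition 2 with $b=\ell m$. The resulting graph $G$ has $n=Lm$ vertices and minimum degree at least $\gamma_r(n-3m)\ge(\gamma_r-\alpha)n$. Also $\tau_r(G)>2C\varepsilon m^2=\varepsilon n^2$. Therefore

$$\delta(\varepsilon,K_r;\gamma_r-\alpha)\ \le\ \frac{k_r(G)}{n^r}\ \le\ \frac{6}{L^3}\Bigl(\frac2q\Bigr)^{r-3}\frac{k_3(F)}{m^3}\ \le\ \frac{k_3(F)}{m^3}. \tag{3}$$

Taking the infimum over $F$ proves the inequality in (b).

The last sentence of (b) follows because $1/\delta(\varepsilon,K_3)$ is super-polynomial in $1/\varepsilon$. This classical result of Ruzsa and Szemerédi [8] is quoted in [2], and the appendix recalls its proof. ∎

## 4. Two remarks

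These remarks are not needed for the theorem. They show that the shorter proofs also recover the finer information in [2].

**Popular edges.** Under the hypotheses of Proposition 1, fix an $r$-clique $K$. Let $p_r(G,K)$ count the pairs $(e,Q)$ in which $e$ is an edge of $K$ and $Q$ is an $r$-clique containing $e$. Then $p_2=1$. Counting triples $(e,Q,w)$ with $w\in Q\setminus e$ gives

$$(r-2)\,p_r(G,K)\ge\sum_w p_{r-1}(G_w,K_w).$$

Here $w$ runs over the vertices for which $G_w$ contains an $(r-1)$-subclique of $K$, and $K_w$ is one such subclique. There are at least $s+(r-3)b$ such vertices, so induction gives $p_r(G,K)\ge\frac1{(r-2)!}\prod_{i=0}^{r-3}(s+ib)$.

Hence some edge of $K$ lies in at least $\frac2{r!}\prod_{i=0}^{r-3}(s+ib)$ $r$-cliques. With $b$ and $s$ as in the proof of (a), this is the popular edge lemma.

**The constants in (b).** Theorem 3.1 of [2] includes the explicit inequality

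$$\delta(\varepsilon,K_r;\gamma_r-\alpha)\le\alpha^3(3/r)^r\,\delta(q^2\varepsilon/\alpha^2,K_3).$$

For $0<\alpha\le\gamma_r$, this also follows from (3). First, $3\alpha\le3(q-2)/q\le3q/8$, so $L\le 11q/(8\alpha)$ and $C\le q^2/\alpha^2$. Second, $6L^{-3}(2/q)^{r-3}\le\alpha^3(3/r)^r$. For $r=3$ this follows from $L>3/\alpha$. For $r\ge4$ it follows from $L\ge q/(2\alpha)$ and $6\bigl(\frac{2r}{3q}\bigr)^r\le6\bigl(\frac8{15}\bigr)^4<1$.

## Appendix: the classical bound for triangles

This is the argument of Ruzsa and Szemerédi [8], using Behrend's spheres [1].

Fix an integer $k\ge3$. Let $t$ be a positive integer and write $[t]=\{1,\dots,t\}$. The squared length of a vector in $[t]^k$ takes at most $kt^2$ values. So some set $S\subseteq[t]^k$ with $|S|\ge t^{k-2}/k$ lies on a sphere.

Let $F$ be the tripartite graph on three copies of $[3t]^k$ formed by the triangles $(x,x+y,x+2y)$ with $x\in[t]^k$ and $y\in S$. It has $m=3(3t)^k$ vertices. Each edge determines $x$ and $y$, so these triangles are edge-disjoint. Thus

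$$\tau_3(F)\ge t^{2k-2}/k=c_km^2/t^2,\qquad\text{where } c_k=\frac1{k\,9^{k+1}}.$$

Now let $(u,v,w)$ be any triangle of $F$, listed in the order of the parts. The vectors $v-u$ and $w-v$ lie in $S$, and so does their midpoint $(w-u)/2$. Since $S$ lies on a sphere, the three vectors are equal. So $u$ and $v$ determine $w$, and $k_3(F)\le m^2$.

It follows that $\delta(\varepsilon,K_3)\le1/m\le t^{-k}$ whenever $\varepsilon<c_k/t^2$. Taking $t=\lceil\varepsilon^{-1/3}\rceil$ gives $\delta(\varepsilon,K_3)\le\varepsilon^{k/3}$ for all sufficiently small $\varepsilon$. As $k$ is arbitrary, $1/\delta(\varepsilon,K_3)$ is super-polynomial in $1/\varepsilon$. ∎
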